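\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\IR{\mathbb R}
\def\g{\gamma}
\def\Sg{\Sigma_g}
\def\bdy{\partial}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[]{Signatures of Lefschetz Fibrations by Direct Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozbagci showed that the signature of a Lefschetz fibration over $D^2$ or
$S^2$ is a sum of terms in $\{-1,0,+1\}$, one for each vanishing cycle,
which can be computed from the action of the monodromy on homology. We
prove this by writing down one $2$-cycle for each handle and counting its
intersection points. No additivity theorem for signatures and no signature
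cocycle is used. If $\phi$ is the monodromy preceding the vanishing cycle
$\g$, the term is $\sign(\g\cdot x-1)$ when $x-\phi x=\g$, and is zero when
this equation has no solution. We also give short derivations of Ozbagci's
results on hyperelliptic fibrations, with the same constants.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

For a hyperelliptic Lefschetz fibration over $S^2$, the formula of
Matsumoto \cite{m1}, \cite{m2} and Endo \cite{e} gives the signature in
terms of the number of singular fibers of each type. Ozbagci \cite{o}
treated arbitrary Lefschetz fibrations over $D^2$ or $S^2$. He attached the
Lefschetz handles one at a time and showed that each changes the signature
by a \emph{relative signature} in $\{-1,0,+1\}$. This number is determined
by homological data, and it is $-1$ for a separating vanishing cycle. His
proof applies Wall's nonadditivity theorem \cite{w} to every handle, and
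then studies the homology of the complement of the vanishing cycle in the
boundary.

\c{C}engel and Karakurt \cite{ck} later reduced the algorithm to one linear
equation for each handle. They also use Wall's theorem, now for a
decomposition of the base disk. They evaluate the resulting Maslov index of
three Lagrangians in a $4g$-dimensional space, and add the signature of a
neighborhood of the singular fiber. Their Maslov index is a value of Meyer's
cocycle \cite{me}, on which the method of Endo and Nagami \cite{en} is also
based. Two other descriptions of the signature are Smith's formula involving
the Hodge bundle \cite{sm}, and the intersection matrix of all the thimbles
recorded by Auroux \cite{a}.

In this paper we obtain the relative signature from the definition of the
intersection form. Carry a $1$-cycle $x$ of the fiber once around the
boundary. It sweeps out a $2$-chain with boundary $x-\phi x$. When this
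boundary is homologous to a multiple of the vanishing cycle, the core of the
handle closes the chain up to a $2$-cycle. A single count of intersection
points, formula (\ref{key}) below, pairs this cycle with every homology
class, and the theorem follows from that formula. Apart from the handle
decomposition, we need only the exact sequence of a pair and a remark on
isotropic vectors. Wall's theorem, the Maslov index, Meyer's cocycle and
Novikov additivity are all avoided, and separating curves need no argument
of their own.

The ingredients have precedents. It is folklore that a $2$-handle on a
rationally null-homologous knot changes the signature by the sign of its
framing, measured against a rational Seifert surface. The number
$\g\cdot x$ is the analogue, for closed fibers, of the formula of Durst,
Kegel and Klukas \cite{dkk} for the Thurston--Bennequin invariant of a knot
on a page of an open book; see also \cite{gl}. Our final formula is a
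variant of the one in \cite{ck}. What we contribute is the short proof.

The proof occupies Section 2. In Section 3 we deduce the signature bounds
and the geography inequality of \cite{o}. Numbered statements of \cite{o}
are quoted from its 1998 arXiv version.

\section{Preliminaries}

Homology has real coefficients. A dot denotes an intersection number, and
$\sigma$ denotes the signature of a possibly degenerate symmetric form, or
of a compact oriented $4$-manifold. We put $\sign(0)=0$.

\subsection{Mapping Classes}

Let $\Sg$ be a closed oriented surface of genus $g\geq 1$. We use the same
letter for an oriented curve and its homology class, and for an orientation
preserving diffeomorphism and its action on $H_1(\Sg)$. This action
preserves the nondegenerate intersection form. A simple closed curve is
separating exactly when its class is zero. The positive Dehn twist about
$\g$ acts by
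\begin{equation}\label{pl}
D(\g)\,x=x+(\g\cdot x)\,\g .
\end{equation}
Products are composed from right to left. The mapping torus
$$Y_\phi=\Sg\times[0,1]\,/\,(p,1)\sim(\phi(p),0)$$
has the product orientation, and we identify $\Sg$ with $\Sg\times\{0\}$.
Boundaries are oriented with the outward normal first.

\subsection{Lefschetz Fibrations}

A genus $g$ \emph{Lefschetz fibration} is a smooth map from a compact
oriented $4$-manifold $M$ to an oriented surface, with regular fiber $\Sg$,
whose critical points are interior, lie in distinct fibers, and have the
form $z_1^2+z_2^2$ in oriented complex charts. As in \cite{o}, we assume
that there is at least one critical point and that no vanishing cycle bounds
a disk in $\Sg$.

We use the standard handle decomposition (\cite{k}, \cite[\S 8.2]{gs}).
Suppose the base is $D^2$ and the global monodromy is
$(D(\g_1),\dots,D(\g_t))$. Put
$$\phi_0=\mathrm{id},\qquad \phi_i=D(\g_i)\cdots D(\g_1).$$
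Then there are manifolds $M_0=\Sg\times D^2,\ M_1,\dots,M_t=M$ with
$\bdy M_i=Y_{\phi_i}$, such that $M_i$ is $M_{i-1}$ with a $2$-handle
attached along $\g_i\subset\Sg\subset Y_{\phi_{i-1}}$. The framing is $-1$
relative to the fiber. If the base is $S^2$, then $M$ is the union of $M_t$
and a neighborhood $\Sg\times D^2$ of a regular fiber, and $\phi_t$ is
isotopic to the identity.

\subsection{Isotropic Vectors}

\begin{Lem}\label{iso}
Let $V$ be a finite-dimensional real vector space with a symmetric bilinear
form. If $z\in V$ and $z\cdot z=0$, then $\sigma(z^\perp)=\sigma(V)$.
\end{Lem}

\begin{proof}
We may assume $z\cdot w\neq0$ for some $w$, since otherwise $z^\perp=V$. The
plane $P$ spanned by $z$ and $w$ has negative Gram determinant, so it is
nondegenerate with signature zero. The orthogonal splittings
$V=P\oplus P^\perp$ and $z^\perp=\IR z\oplus P^\perp$ show that both
signatures equal $\sigma(P^\perp)$.
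\end{proof}

\subsection{The Hyperelliptic Signature Formula}

A Lefschetz fibration is \emph{hyperelliptic} if, after one simultaneous
conjugation, all the $D(\g_i)$ commute with the class of the hyperelliptic
involution. For any fibration, let $n$ and $s$ count the nonseparating and
the separating vanishing cycles. Let $s_h$ count those which cut $\Sg$ into
pieces of genera $h$ and $g-h$, where $1\leq h\leq g/2$. As in \cite{o}, the
following theorem is needed only for the applications to hyperelliptic
fibrations.

\begin{Thm}[\cite{m1}, \cite{m2}, \cite{e}]\label{endo}
A hyperelliptic Lefschetz fibration $M\to S^2$ of genus $g$ satisfies
$$(2g+1)\bigl(\sigma(M)+s\bigr)=-(g+1)\,n+\sum_h 4h(g-h)\,s_h .$$
\end{Thm}

\section{Main Theorems}

\begin{Def}
Let $X$ be any compact oriented $4$-manifold with $\bdy X=Y_\phi$, and let
$\g\subset\Sg$ be a simple closed curve. Form $X'$ by attaching a $2$-handle
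along $\g$, with framing $-1$ relative to the fiber. The \emph{relative
signature} is $\sigma(\phi,\g)=\sigma(X')-\sigma(X)$.
\end{Def}

The next theorem shows that $X$ may indeed be left out of the notation.

\begin{Thm}\label{handle}
Orient $\g$ in either way. Then
$$\sigma(\phi,\g)=
\begin{cases}
\sign(\g\cdot x-1) & \text{if $x\in H_1(\Sg)$ satisfies $x-\phi x=\g$,}\\
0 & \text{if there is no such $x$.}
\end{cases}$$
In particular, $\sigma(\phi,\g)$ lies in $\{-1,0,+1\}$ and depends only on
the class of $\g$ and the action of $\phi$ on $H_1(\Sg)$. If $\g$ is
separating, then $\sigma(\phi,\g)=-1$.
\end{Thm}

\begin{proof}
Write $Y=Y_\phi$. Let $C$ be the core of the handle, oriented so that
$\bdy C=-\g$. Let $C'$ be a disjoint parallel copy of $C$, with
$\bdy C'=-\g'$. The pair $(X',X)$ gives an exact sequence
$$0\longrightarrow H_2(X)\longrightarrow H_2(X')
\overset{d}{\longrightarrow}\IR ,$$
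where $d(w)$ is the multiplicity with which $w$ runs over the core.

Suppose that $x\in H_1(\Sg)$ and $a\in\IR$ satisfy $x-\phi x=a\g$. Represent
$x$ by a real combination $\xi$ of closed curves transverse to $\g$. The
chain $\xi\times[0,1]$ in $Y$ has boundary $\xi-\phi(\xi)$, so by adding a
$2$-chain in $\Sg\times\{0\}$ we get a chain $A$ with $\bdy A=a\g$. Put
$z=[A+aC]\in H_2(X')$. Then $d(z)=a$, and we claim that
\begin{equation}\label{key}
z\cdot w=(\g\cdot x-a)\,d(w)\qquad\text{for all } w\in H_2(X').
\end{equation}

To see this, represent $w$ by $B+d(w)C'$, where $B$ is a chain in $X$. Push
$B$ inward along a collar. The cycle $B+d(w)C'$ then misses $C$, and it
meets $Y$ only along $\g'$. There it crosses $Y$ with multiplicity $d(w)$
and orientation $(\nu,\g')$, where $\nu$ is the outward normal of $X$. Since
$A$ is $2$-dimensional, the frames $(A,\nu,\g')$ and $(\nu,A,\g')$ have the
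same orientation. Hence
$$z\cdot w=d(w)\,(A\cdot\g'),$$
the last intersection number being taken in $Y$.

The framing is $-1$, so $\g'$ is homologous in $Y\setminus\g$ to
$\g^+-\mu$. Here $\g^+=\g\times\{\varepsilon\}$, and $\mu$ is the meridian
linking $\g$ positively. We have $A\cdot\mu=a$, because $\bdy A=a\g$. The
curve $\g^+$ meets $A$ once for each point of $\g\cap\xi$. At such a point
the frame $(\xi,\bdy_t,\g)$ is an even permutation of $(\g,\xi,\bdy_t)$,
where $\bdy_t$ is the direction of $[0,1]$. So $A\cdot\g^+=\g\cdot x$, and
(\ref{key}) follows.

If $x-\phi x=\g$ has a solution, take $a=1$. By (\ref{key}), the splitting
$H_2(X')=H_2(X)\oplus\IR z$ is orthogonal and $z\cdot z=\g\cdot x-1$. This
is the first case. For a separating curve we may take $x=0$, which gives
$-1$.

If there is no solution, choose $x$ orthogonal to the image of $1-\phi$ with
$\g\cdot x\neq0$. For every $y$ we have
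$(\phi x-x)\cdot\phi y=x\cdot(y-\phi y)=0$. Thus $\phi x=x$, and we may take
$a=0$. By (\ref{key}), $z\cdot z=0$ and $z^\perp=\ker d=H_2(X)$. Lemma
\ref{iso} now gives $\sigma(X')=\sigma(X)$.
\end{proof}

\begin{Thm}\label{sum}
If $M$ has a genus $g$ Lefschetz fibration over $D^2$ or $S^2$ with global
monodromy $(D(\g_1),\dots,D(\g_t))$, then
$$\sigma(M)=\sum_{i=1}^t\sigma(\phi_{i-1},\g_i),$$
with the terms given by Theorem \ref{handle}. In particular, $\sigma(M)$ is
determined by the sequence of homology classes of the vanishing cycles.
\end{Thm}

\begin{proof}
The sum telescopes to $\sigma(M_t)$, since $\sigma(\Sg\times D^2)=0$. This
settles the case of $D^2$. Over $S^2$, let $F$ be the class of a fiber. By
excision $H_2(M,M_t)\cong\IR$, and the map $H_2(M)\to H_2(M,M_t)$ is
intersection with $F$. So $H_2(M_t)$ maps onto $F^\perp$. This map preserves
intersection numbers, whence $\sigma(M_t)=\sigma(F^\perp)$. Since
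$F\cdot F=0$, Lemma \ref{iso} gives $\sigma(F^\perp)=\sigma(M)$. The last
assertion follows from (\ref{pl}).
\end{proof}

\begin{Rem}
These two theorems contain Theorems 3 and 4(2) of \cite{o}. Theorem 4(1) of
\cite{o} locates a longitude and a meridian of $\g$ in
$H_1(Y_\phi\setminus\g)$, as input for Wall's formula. We do not need it,
but it can be read off from the same chain. Slide $\g$ to level $1/2$. Its
fiber longitude is then homologous in the complement to $\g\times\{0\}$. For
a closed curve $e$ in $\Sg$, the annulus $e\times[0,1]$ meets $\g$
algebraically $\g\cdot e$ times. Deleting small disks around the
intersection points gives $e-\phi e=(\g\cdot e)\mu$. So the meridian $-\mu$
equals $(e-\phi e)/(e\cdot\g)$ whenever $e\cdot\g\neq0$, as stated there.
\end{Rem}

\section{Applications}

We begin with the upper bounds of \cite[Corollaries 6 and 8]{o}. The second
of them was proved there for hyperelliptic fibrations, by means of a
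congruence of Endo. For general fibrations it is due to Li \cite{li}, and
the refinement involving $r$ is due to Cadavid \cite{c}. Here they come from
finding relative signatures that vanish.

\begin{Cor}\label{bound}
Let $M$ have a Lefschetz fibration over $D^2$ or $S^2$, and let $r$ be the
dimension of the span of the vanishing cycles in $H_1(\Sg)$. Then
$\sigma(M)\leq n-s-r$. If the base is $S^2$, then $\sigma(M)\leq n-s-2r$. If
in addition $n\geq1$, then $\sigma(M)\leq n-s-4$.
\end{Cor}

\begin{proof}
Separating cycles contribute $-1$, and the others contribute at most $1$. So
it suffices to find $r$, respectively $2r$, cycles which contribute $0$.

There are $r$ indices $i$ for which $\g_i$ is outside the span of
$\g_1,\dots,\g_{i-1}$. By (\ref{pl}) this span contains the image of
$1-\phi_{i-1}$. Hence $x-\phi_{i-1}x=\g_i$ has no solution, and the
contribution is $0$.

Now let the base be $S^2$. There are also $r$ indices $i$ for which $\g_i$
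is outside the span of $\g_{i+1},\dots,\g_t$. For such an index, choose $x$
with $\g_i\cdot x=1$ and $\g_j\cdot x=0$ for all $j>i$. Since
$\phi_{i-1}=D(\g_i)^{-1}\cdots D(\g_t)^{-1}$, we get $\phi_{i-1}x=x-\g_i$,
and the contribution is $\sign(1-1)=0$. The equation is solvable for these
indices, so they differ from the previous ones.

Finally, let $n\geq1$, so that $r\geq1$. If $r=1$, write $\g_i=c_iv$ with
$v\neq0$. Then $\phi_tx=x+(\sum c_i^2)(v\cdot x)v$, and $\phi_t$ is not the
identity. Hence $r\geq2$.
\end{proof}

\begin{Cor}[{\cite[Corollary 7]{o}}]\label{red}
Every hyperelliptic Lefschetz fibration over $S^2$ has a nonseparating
vanishing cycle.
\end{Cor}

\begin{proof}
If $n=0$, then $\sigma(M)=-s$ by Theorems \ref{handle} and \ref{sum}.
Theorem \ref{endo} then forces every $s_h$ to vanish, so there is no
singular fiber.
\end{proof}

The hypothesis of hyperellipticity was later removed (\cite{sm}, \cite{li}).
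We turn to geography. Let $e$ now denote the Euler characteristic of $M$,
and put $c_1^2=3\sigma+2e$ and $\chi=(\sigma+e)/4$.

\begin{Cor}[{\cite[Corollary 9]{o}}]\label{geo}
Let $M\to S^2$ be a hyperelliptic Lefschetz fibration of genus $g\geq1$. Put
$G=g^2$; if $g\geq3$ is odd, one may also take $G=g^2-1$. Then
$c_1^2\leq k_g\chi+l_g$, where
$$k_g=10-\frac{6g+4}{G},\qquad l_g=2g-4-\frac{6g^2-4g-4}{G}.$$
\end{Cor}

\begin{proof}
Put $u=(\sigma+n+s)/4$. Since $e=n+s-4(g-1)$, we have
$$u=\chi+g-1,\qquad c_1^2=12u-(n+s)-8(g-1).$$
Corollaries \ref{bound} and \ref{red} give $n\geq2u+2$. Since
$4h(g-h)\leq G$ for all $h$, Theorem \ref{endo} gives $(8g+4)u\leq gn+Gs$.
Using $G\geq g$, we obtain
$$G(n+s)\geq(8g+4)u+(G-g)n\geq(2G+6g+4)u+2(G-g).$$
Therefore $c_1^2\leq k_gu-2+2g/G-8(g-1)$, and the right side is
$k_g\chi+l_g$.
\end{proof}

\begin{Rem}
The choice $G=g^2$ gives $k_g=10-(6g+4)/g^2$ and $l_g=2g-10+(4g+4)/g^2$,
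which are the general bounds in \cite{o}. With $G=4,8,16$ for $g=2,3,4$, the
pair $(k_g,l_g)$ is $(6,-3)$, $(7.25,-2.75)$, $(8.25,-0.75)$, again as in
\cite{o}.
\end{Rem}

\section{Examples}

Let $a,b$ be curves on the torus meeting once, with $a\cdot b=1$.

\subsection{The Surface $E(1)$}

The vanishing cycles are $a,b,a,b,\dots$, twelve in all. The table lists a
solution $x$ of $x-\phi_{i-1}x=\g_i$ at each step.
$$\begin{array}{c|c|c|c|c|c}
i&\g_i&\phi_{i-1}a&\phi_{i-1}b&x&\g_i\cdot x-1\\ \hline
1&a&a&b&\text{none}&\\
2&b&a&a+b&\text{none}&\\
3&a&a-b&a&a-b&-2\\
4&b&-b&a&(a+b)/2&-3/2\\
5&a&-b&a-b&(2a-b)/3&-4/3\\
6&b&-a-b&-b&b/2&-1\\
7&a&-a&-b&a/2&-1\\
8&b&-a&-a-b&(2b-a)/4&-3/4\\
9&a&b-a&-a&(a+b)/3&-2/3\\
10&b&b&-a&(b-a)/2&-1/2\\
11&a&b&b-a&b&0\\
12&b&a+b&b&-a&0
\end{array}$$
Eight relative signatures are $-1$ and four are $0$, so $\sigma(E(1))=-8$.
The twelve values agree one by one with those in \cite{o}.

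\subsection{A Positive Relative Signature}

Fibrations over $D^2$ with positive signature are known (see \cite{ck}), and
they are easy to recognize with Theorem \ref{handle}. Take the vanishing
cycles $a$, $a+3b$, $a-4b$. The first two contribute $0$. We have
$\phi_2a=-2a-9b$ and $\phi_2b=-a-5b$, so $x=\frac{10}{9}a-\frac73b$ solves
$x-\phi_2x=\g_3$. Since $\g_3\cdot x=\frac{19}{9}>1$, the signature is $+1$.

\section{Final Remark}

A negative Dehn twist corresponds to a handle with framing $+1$ relative to
the fiber. In the proof of Theorem \ref{handle}, $\g'$ is then homologous to
$\g^+ +\mu$, and nothing else changes. Theorems \ref{handle} and \ref{sum}
therefore hold for achiral Lefschetz fibrations, with $\sign(\g\cdot x+1)$
in place of $\sign(\g\cdot x-1)$ at each negative twist.

\end{document}
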